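\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Dnew}{D^{\mathrm{new}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
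\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Emb}{Emb}

\title{Tropical compactification in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed subscheme of dimension at most three in a smooth variety has a tropical compactification, whatever the characteristic and whatever the dimension of the ambient variety. For such subschemes this removes the resolution hypotheses from Ulirsch's theorems on tropical compactification in log-regular varieties. The proof resolves an excellent scheme of arbitrary dimension along a given, possibly singular, three-dimensional subscheme. We also give a tropical formula, valid in all dimensions, for the dimension of the intersection with a boundary stratum.
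\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic. A log-regular variety $X$ over $k$ has a smooth open stratum $X_0$ and a cone complex $\Sigma_X$, whose cones correspond to the strata of $X$. In \cite{Uli} Ulirsch attaches to a closed subset $Y\subseteq X_0$ a tropical variety $\Trop_X(Y)\subseteq\Sigma_X$ and, following Tevelev \cite{Tev}, uses it to study the closure $\Ybar$ of $Y$ in $X$. He gives a tropical criterion for $\Ybar$ to be proper and to meet the strata in the expected dimension \cite[Theorem 1.2]{Uli}. From it he deduces that every smooth $X_0$ has a partial compactification in which $\Ybar$ has both properties \cite[Theorem 1.3]{Uli}.

Both results depend on resolving the singularities of a compactification of $X_0$. The criterion presupposes a log-regular compactification of $X$, and the existence theorem assumes characteristic zero. In arbitrary characteristic the theorem of Cossart and Piltant \cite{CP} can replace Hironaka's when $\dim X_0\leq 3$. We show that it suffices to bound the dimension of $Y$.

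By a \emph{partial snc compactification} of $X_0$ we mean a smooth variety $X$ containing $X_0$ as the complement of a divisor with simple normal crossings. Such an $X$ is log-regular.

\begin{theorem}\label{thm_existence}
Let $X_0$ be a smooth variety of any dimension over $k$, and let $Y\subseteq X_0$ be a non-empty closed subscheme with $\dim Y\leq 3$. Then $X_0$ has a partial snc compactification $X$ in which the scheme-theoretic closure $\Ybar$ has the following properties.
\begin{enumerate}[(i)]
\item It is proper over $k$.
\item It meets every stratum $E$ of $X$, and at every $y\in\Ybar$ the equations of the boundary components through $y$ form a regular sequence in $\calO_{\Ybar,y}$. In particular, if $Y$ is equidimensional, then $\Ybar\cap E$ has pure dimension $\dim Y-\codim_XE$.
\item If $Y$ is a smooth variety, then $\Ybar$ is smooth and transversal to all strata.
\end{enumerate}
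\end{theorem}

Thus $(X,Y)$ is a tropical pair in the sense of \cite[Section 2.6]{Uli}, and it is sch\"on in case (iii).

The criterion takes the following form. For an open subset $V\subseteq X$ we write $\Trop_V(Y)\subseteq\Sigma_X$ for the tropicalization of $Y\cap V$ relative to $V$, and $\mathring\sigma$ denotes the relative interior of a cone $\sigma$.

\begin{theorem}\label{thm_criterion}
Let $X$ be any log-regular variety over $k$, and let $Y\subseteq X_0$ be a closed subset.
\begin{enumerate}[(i)]
\item Suppose $\dim Y\leq 3$. Then $X_0$ has a partial snc compactification $X'$ in which the closure of $Y$ is proper, and which contains a toroidal modification of $X$ as an open union of strata. In particular $\Sigma_X\subseteq\Sigma_{X'}$ as sets. The closure $\Ybar$ of $Y$ in $X$ is proper if and only if $\Trop_{X'}(Y)\subseteq\Sigma_X$.
\item Suppose $Y$ has pure dimension $d$, where $d$ is arbitrary. Let $E$ be a stratum that meets $\Ybar$, and let $\sigma$ be its cone. Then
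\begin{equation*}
\dim(\Ybar\cap E)=d-\min_V\,\dim\big(\Trop_V(Y)\cap\mathring\sigma\big)\ ,
\end{equation*}
where $V$ runs through the open subsets of $X$ that meet $\Ybar\cap E$. The intersection has the expected dimension $d-\codim_XE$ if and only if $\mathring\sigma\subseteq\Trop_V(Y)$ for all such $V$.
\end{enumerate}
\end{theorem}

The open subsets in (ii) are needed. The single inclusion $\Sigma_X\subseteq\Trop_X(Y)$ does not force the expected dimension, so \cite[Theorem 1.2 (ii)]{Uli} does not hold as stated; see Example \ref{example_graph}. Part (ii) corrects that statement and supplies its converse.

Theorems \ref{thm_existence} and \ref{thm_criterion} (i) come from the following resolution theorem, which needs no ground field.

\begin{theorem}\label{thm_resolution}
Let $X$ be an integral excellent scheme and $D\subsetneq X$ a closed subset. Let $U\supseteq X-D$ be a regular open subscheme on which $D$ is a simple normal crossing divisor. Let $Y\subseteq X$ be a closed subset in which $Y\cap U$ is dense. Then there is a blow-up $\pi\colon X'\rightarrow X$, with center disjoint from $U$, such that $X'$ is regular and $\pi^{-1}(D)$ is a simple normal crossing divisor at every point $y'$ of the strict transform of $Y$ with
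\begin{equation*}
\dim\calO_{Y,\pi(y')}\leq 3\ .
\end{equation*}
In particular, if $\dim Y\leq 3$, this holds on a neighborhood of the whole strict transform.
\end{theorem}

For example, let $R$ be an excellent discrete valuation ring with fraction field $K$, possibly of mixed characteristic. Applying Theorem \ref{thm_resolution} to a Nagata compactification over $R$ gives the following.

\begin{corollary}
Let $X_0$ be a smooth variety of any dimension over $K$, and let $Y\subseteq X_0$ be closed with $\dim Y\leq 2$. Then $X_0$ is the complement of a simple normal crossing divisor in a regular, flat, separated $R$-scheme of finite type in which the closure of $Y$ is proper over $R$.
\end{corollary}

We do not prove Theorem \ref{thm_existence} for $\dim Y\geq 4$. In that range the case $Y=X_0$ already asks for a simple normal crossing compactification of every smooth fourfold in positive characteristic, which to our knowledge is open. For $Y$ of any dimension we obtain properness away from codimension four (Remark \ref{remark_codim}). We also show that the theorem for $\dim Y\leq d$ follows from logarithmic resolution in dimension $d$ and embedded resolution in dimension $d-1$ (Theorem \ref{thm_reduction}). The drop to $d-1$ makes the case $d=3$ unconditional: it lets us use the embedded resolution of surfaces by Cossart, Jannsen, and Saito \cite{CJS} and avoid that of threefolds.

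The proof has two stages. If $Y\cap U$ is regular and has normal crossings with $D$, we resolve $Y$ and then divide its equations by a high power of an equation of $X-U$. Dilatations of this kind go back to N\'eron's smoothening \cite[Chapter 3]{BLR}. Novacoski and Spivakovsky \cite{NS} use the same mechanism along a single valuation to reduce local uniformization to rank one. For singular $Y$ the construction fails, since the dilatation $t^Nw=f$ of a singular hypersurface $f=0$ is singular along the strict transform. The second stage, which is the main point of this article, deals with this. By induction we first make $X$ regular along the closure of the singular locus of $Y\cap U$. We then confine the points at which $Y$ fails to have normal crossings to a set that stays away from the remaining singularities of $X$, and dilate outside this set.

The Noetherian induction by localization that we use twice is modeled on Temkin's \cite{Tem}. Section \ref{section_pairs} brings the theorems of \cite{CJS} and \cite{CP} into a form that preserves the normal crossing locus, as Szab\'o \cite{Sza} did in characteristic zero, and that produces a blow-up (compare \cite{KW}). We claim no novelty for these refinements. The flattening in Proposition \ref{prop_flatten} is Tevelev's Hilbert scheme argument \cite{Tev}. For complex normal crossing pairs see Kennedy-Hunt \cite{KH}, where flatness is controlled by an invariant finer than the set $\Trop_X(Y)$. For the expected dimension in the toric case see Hacking \cite[Theorem 2.4]{Hac}.

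\subsection{Conventions}

All schemes are Noetherian, separated, excellent, and of finite dimension. Varieties are integral. Closed subsets carry their reduced structure. We use freely that a proper birational morphism of integral schemes does not raise the dimension. For log-regular varieties, whose logarithmic structures are Zariski, and for their tropicalization we follow \cite{Uli}.

The following fact results from counting generators of the maximal ideal.
\begin{itemize}
\item[($\ast$)] Let $R$ be a Noetherian local ring and $\mathfrak p$ a prime of height $c$ generated by $c$ elements, with $R/\mathfrak p$ regular. Then $R$ is regular, and these generators together with lifts of regular parameters of $R/\mathfrak p$ form a regular system of parameters.
\end{itemize}

\section{Normal crossing pairs}\label{section_pairs}

\subsection{Admissible blow-ups}

Let $U$ be a non-empty open subset of an integral scheme $X$. A blow-up of $X$ is \emph{$U$-admissible} if its center is disjoint from $U$. We identify $U$ with its preimage. If $Y\subseteq X$ is closed and $Y\cap U$ is dense in $Y$, the strict transform of $Y$ is the closure of $Y\cap U$. We need the following standard facts.
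\begin{enumerate}[(B1)]
\item A composition of $U$-admissible blow-ups is a $U$-admissible blow-up \cite[Tag 080B]{Stacks}.
\item A proper morphism to $X$ that is an isomorphism over $U$ is dominated by a $U$-admissible blow-up \cite[Tag 081T]{Stacks}. In particular, an ideal that is invertible on $U$ becomes invertible on some $U$-admissible blow-up.
\item A vector bundle on $U$ extends to a vector bundle on some $U$-admissible blow-up \cite[Th\'eor\`eme 5.2.2]{RG}.
\item A $U$-admissible blow-up of an open subscheme or a localization of $X$ extends to one of $X$. Indeed, one blows up the scheme-theoretic closure of the center.
\end{enumerate}

\subsection{Normal crossings}

A \emph{pair} $(X,D)$ consists of an integral scheme $X$ and a closed subset $D\subsetneq X$, its \emph{boundary}. It is \emph{snc at $x$} if $\calO_{X,x}$ is regular and $D$ is cut out at $x$ by the product of some members of a regular system of parameters. An integral closed subscheme $C$ through $x$ \emph{has normal crossings with $D$ at $x$} if the system can be chosen so that, in addition, the ideal of $C$ is generated by some of its members. By excellence the snc locus of a pair is open.

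\begin{lemma}\label{lemma_nc}
Let $(X,D)$ be an snc pair and $C\subseteq X$ an integral closed subscheme. Then $C$ has normal crossings with $D$ at $x$ if and only if $\calO_{C,x}$ is regular and the equations of those components of $D$ through $x$ that do not contain $C$ restrict to part of a regular system of parameters of $\calO_{C,x}$. The set of such $x$ is open and dense in $C$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose it holds, and let $I\subseteq\mathfrak m\subseteq\calO_{X,x}$ be the ideal of $C$. The equations of the components containing $C$ are linearly independent in $\mathfrak m/\mathfrak m^2$, so they extend to a minimal set of generators of $I$. Together with the remaining equations these generators are part of a regular system of parameters.

The condition says that the intersection of $C$ with any $j\geq 0$ of the components in question is regular of codimension $j$ in $C$ at $x$. This is an open condition by excellence, and it holds at the generic point.
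\end{proof}

An \emph{nc blow-up} of an snc pair $(X,D)$ is the blow-up of an integral $C\subsetneq X$ that has normal crossings with $D$. With the preimage of $D\cup C$ as boundary, the result is again an snc pair.

A \emph{triple} $(X,D,U)$ is a pair together with an open subset $U\supseteq X-D$ on which it is snc. A $U$-admissible blow-up of a triple, with the preimage of $D$ as boundary, is again a triple.

\begin{definition}
We name two statements.
\begin{itemize}
\item[$\Res(d)$:] Every triple $(X,D,U)$ with $\dim X\leq d$ has a $U$-admissible blow-up that is an snc pair.
\item[$\Emb(e)$:] Let $(X,D)$ be an snc pair, $S\subseteq X$ an integral closed subscheme with $\dim S\leq e$, and $V\subseteq X$ an open subset such that $S\cap V$ is non-empty and has normal crossings with $D$. Then there is a finite sequence of nc blow-ups, with centers contained in the strict transforms of $S$ and lying over $X-V$, after which the strict transform of $S$ has normal crossings with the boundary.
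\end{itemize}
\end{definition}

\subsection{Surfaces}

We use \cite[Theorem 0.3]{CJS} in the precise form described after its statement. Let $(X,D)$ be an snc pair and $S\subseteq X$ a reduced closed subscheme of dimension at most two with no component in $D$. Then there is a sequence of nc blow-ups, with nowhere dense centers $C_j$ in the strict transforms $S_j$, such that $S_j$ is normally flat along $C_j$ and the last strict transform is regular and transversal to the boundary. This sequence may modify points of $S\cap D$ at which $S$ is already transversal, so a further argument is needed.

\begin{proposition}\label{prop_emb}
The statement $\Emb(2)$ holds.
\end{proposition}

\begin{proof}
We may assume $S\neq X$. The strict transform of a component of $D$ containing $S$ contains the strict transform of $S$, and hence the next center. By Lemma \ref{lemma_nc} such components impose no condition, so we may assume $S\not\subseteq D$.

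\smallskip
\framebox{Step 1:} We make $S$ regular. Take the sequence just quoted. Suppose that $S_j$ is regular at some point of $C_j$, and hence at its generic point. By normal flatness the conormal sheaf of $C_j$ in $S_j$ is then locally free of rank $\codim_{S_j}C_j$. So $S_j$ is regular along all of $C_j$ by ($\ast$). Thus each center lies either in the regular locus or in the singular locus of $S_j$.

Omit the blow-ups of the first kind. Such a blow-up creates no singular points of the strict transform and is an isomorphism near the existing ones. By induction, the original and the shortened sequence therefore agree, boundaries included, on neighborhoods of the singular loci of the strict transforms. So the centers of the second kind define nc blow-ups in the shortened sequence. They lie over the singular locus of $S$, which is disjoint from $V$, and the last strict transform is regular.

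\smallskip
\framebox{Step 2:} Let $S$ be regular. Call the present boundary components and their strict transforms \emph{old}, and write $\Dnew$ for the union of those created from now on. We keep the same letters for strict transforms.

An nc blow-up with center $C\subsetneq S$ replaces $S$ by its blow-up along $C$. The exceptional divisor restricts to the preimage $F$ of $C$; if $C$ is a divisor on $S$, then $S$ is unchanged and $F=C$. For a boundary component $H$, the divisor $H|_S$ is replaced by its pullback minus $F$ if $C\subseteq H$, and by its pullback otherwise. By Lemma \ref{lemma_nc} it follows that $S$ always has normal crossings with $\Dnew$.

Let $m$ be the largest number of old components through a point of $S-V$. If $m=0$ we are done.

Suppose $m\geq 2$, and let $H_1,\ldots,H_m$ be old components meeting at a point of $S-V$. The scheme $S\cap H_1\cap\cdots\cap H_m$ meets $V$ in finitely many points of codimension two in $S$. These are closed and isolated. Removing them leaves a closed subscheme $\Gamma\subseteq S-V$, with ideal $J\subseteq\calO_S$, that meets no other old component. By Lemma \ref{lemma_nc}, every integral $C\subseteq\Gamma$ that has normal crossings with $\Dnew\cap S$ in $S$ is the center of an nc blow-up. This blow-up divides the pullback of $J$ by the ideal of $F$, and it replaces the set $\Gamma\cup(\Dnew\cap S)$ by its preimage.

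First blow up the closed points at which $J$ is not invertible or $\Gamma\cup(\Dnew\cap S)$ is not an snc divisor on $S$. These points lie in $\Gamma$. The process stops, by principalization of ideals and embedded resolution of curves on a regular excellent surface. Then blow up irreducible components of $\Gamma$, one at a time. This changes neither $S$ nor the set $\Gamma\cup(\Dnew\cap S)$, and each blow-up lowers the sum of the multiplicities of the divisor $\Gamma$. Eventually $\Gamma$ is empty. Treating all $m$-tuples in this way lowers $m$.

Finally suppose $m=1$. The closed sets $(S\cap H)-V$, for $H$ old, are disjoint, so we can treat them separately. Put $\Gamma=H|_S$. Blow up closed points of $\Gamma-V$ until the set $\Gamma\cup(\Dnew\cap S)$ is an snc divisor on $S$ and the closure of $\Gamma\cap V$ is regular. Then, as above, blow up components of $\Gamma$ that are disjoint from $V$ until none is left. Now the divisor $\Gamma$ is reduced and regular, it has no component in common with $\Dnew\cap S$, and their union is an snc divisor. By Lemma \ref{lemma_nc}, $S$ has normal crossings with the whole boundary.
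\end{proof}

\subsection{Threefolds}

We use three further results. Let $X$ be integral with $\dim X\leq 3$.
\begin{enumerate}[(a)]
\item There is a proper birational morphism from a regular scheme to $X$ that is an isomorphism over the regular locus \cite[Theorem 1.1]{CP}.
\item If $X$ is regular, every non-zero ideal becomes invertible after a sequence of blow-ups in regular centers lying over its zero locus (\cite[Proposition 4.4]{CP}; see also \cite{CPS}). In dimension at most two this is classical.
\item If $X$ is regular and $Z\subsetneq X$ is closed, a sequence of blow-ups in regular centers over $Z$ turns the preimage of $Z$ into an snc divisor \cite[Corollary 0.4 and its proof]{CJS}.
\end{enumerate}

\begin{proposition}\label{prop_res}
The statement $\Res(3)$ holds.
\end{proposition}

\begin{proof}
Let $X_1\rightarrow X$ be as in (a). By (B2) it is dominated by a $U$-admissible blow-up $X_2\rightarrow X$, say along the ideal $J$. Apply (b) to $J\calO_{X_1}$. By (B1) we obtain a regular $U$-admissible blow-up $X_3\rightarrow X_1$, say along $J_1$, and $X_3$ maps to $X_2$. The universal property of blowing up gives morphisms in both directions between $X_3$ and the blow-up of $X_2$ along $J_1\calO_{X_2}$. They are the identity on $U$, hence mutually inverse. So $X_3\rightarrow X$ is a $U$-admissible blow-up by (B1), and we may assume that $X$ is regular.

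By (c) we may also assume that $X-U$ is an snc divisor. Let $S_1,\ldots,S_r$ be the closures of the components of $D\cap U$. For $j=1,\ldots,r$ in turn, apply Proposition \ref{prop_emb} to $S_j$, with $V=U$ and boundary $(X-U)\cup S_1\cup\cdots\cup S_{j-1}$. After the $j$-th step the union of this boundary with $S_j$ is an snc divisor.
\end{proof}

\section{Resolution along a subscheme}

\subsection{The normal crossing case}

\begin{proposition}\label{prop_dilatation}
Assume $\Res(d)$. Let $(X,D,U)$ be a triple and $Y\subseteq X$ an integral closed subscheme with $\dim Y\leq d$. Suppose that $Y^\circ=Y\cap U$ is non-empty and has normal crossings with $D$. Then there is a $U$-admissible blow-up that is snc at every point of the strict transform of $Y$, and in which this strict transform has normal crossings with the boundary.
\end{proposition}

We allow $Y\subseteq D$, since this case occurs in the induction below.

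\begin{proof}
\framebox{Step 1:} We prepare $Y$. After a $U$-admissible blow-up we may assume, by (B2), that $X-U$ is the support of an effective Cartier divisor $B$, and that the components of $D\cap U$ are the restrictions of effective Cartier divisors $D_1,\ldots,D_r$. Then $D$ is the support of $B+\sum D_i$. Under further blow-ups we pull these divisors back. Number them so that $Y\subseteq D_i$ exactly for $i\leq a$, and put
\begin{equation*}
\calL=\bigoplus_{i\leq a}\calO_X(-D_i)|_Y\ ,\qquad D_Y=Y\cap\Big(B\cup\bigcup_{i>a}D_i\Big)\ .
\end{equation*}
Let $\calN^\circ$ be the conormal bundle of $Y^\circ$ in $U$, and let $c$ be its rank. By the normal crossing hypothesis $(Y,D_Y,Y^\circ)$ is a triple, and $\calL|_{Y^\circ}$ is a subbundle of $\calN^\circ$. Write $\calG^\circ$ for the quotient bundle.

By (B3) and $\Res(d)$, a $Y^\circ$-admissible blow-up of $Y$ achieves the first two of the following conditions.
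\begin{enumerate}[(1)]
\item The bundle $\calG^\circ$ extends to a vector bundle $\calG$ on $Y$.
\item The pair $(Y,D_Y)$ is snc.
\item For each $i>a$ the components of $D_i\cap Y^\circ$ have disjoint closures.
\end{enumerate}
Since $D_i\cap Y^\circ$ is regular, two closures as in (3) can meet only outside $Y^\circ$. Blowing up their intersection separates them and preserves (1) and (2), so we can achieve (3) as well. By (B1) all this is the blow-up of a single closed subscheme of $Y$ disjoint from $U$. We blow up $X$ along the same subscheme. The strict transform of $Y$ is the given blow-up of $Y$, so we may assume (1)--(3).

\smallskip
\framebox{Step 2:} We choose the center. Let $I$ be the ideal of $Y$, let $j\colon Y^\circ\rightarrow Y$ be the inclusion, and put $\calN=j_\ast\calN^\circ$. Let $K$ be the kernel and $\calF_0$ the image of the natural map $I\rightarrow\calN$. Then $\calN=\bigcup_n\calF_0(nB)$. Since $j$ is affine, there is an exact sequence
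\begin{equation*}
0\longrightarrow\bigcup_n\calL(nB)\longrightarrow\calN\longrightarrow\bigcup_n\calG(nB)\longrightarrow 0\ .
\end{equation*}
Choose a coherent subsheaf $\calF_1\subseteq\calN$ with image $\calG$. The kernel of $\calF_1\rightarrow\calG$ lies in $\calL(lB)$ for some $l$. For $n\geq l$ large enough, $\calF=\big(\calF_1+\calL(lB)\big)(-nB)$ is contained in $\calF_0$. With $m=n-l\geq0$ we obtain an exact sequence
\begin{equation}\label{eq_lattice}
0\longrightarrow\calL(-mB)\longrightarrow\calF\longrightarrow\calG(-nB)\longrightarrow 0\ .
\end{equation}
In particular $\calF$ is locally free of rank $c$.

Let $M\subseteq I$ be the preimage of $\calF$. Over $U$ we have $M=I$ and $K=I^2$. So we can choose $b\geq\max(1,m)$ with
\begin{equation*}
I(-bB)\subseteq M\qquad\text{and}\qquad K(-bB)\subseteq I^2\ ,
\end{equation*}
and such that all multiplicities of the divisors $D_i|_Y$, for $i>a$, are at most $b$. Let $X'\rightarrow X$ be the blow-up of the ideal $M+\calO_X(-3bB)$. It is $U$-admissible. This ideal becomes invertible on $Y$, so the strict transform $Y'$ maps isomorphically to $Y$.

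\smallskip
\framebox{Step 3:} We show that $X'$ is regular along $Y'$. Let $y\in Y\cap B$ and $A=\calO_{X,y}$, and use the same letters for ideals and their stalks. Let $t$ and $g_i$ be equations of $B$ and $D_i$. Consider the chart $A'=A[t^{-3b}M]\subseteq A[t^{-1}]$ of the blow-up and the ideal $I'\subseteq A'$ generated by $t^{-3b}M$. By the choice of $b$,
\begin{equation}\label{eq_small}
I\subseteq t^{2b}I'\qquad\text{and}\qquad t^{-3b}K\subseteq t^{-4b}I^2\subseteq (I')^2\ .
\end{equation}
We have $A'=A+I'$ and $A\cap IA[t^{-1}]=I\subseteq I'$. Hence $I'=A'\cap IA[t^{-1}]$ is the ideal of $Y'$, and $A'/I'=A/I$. The point $y'\in Y'$ over $y$ therefore lies in this chart. Put $R=\calO_{X',y'}$.

By \eqref{eq_lattice} there are $f_1,\ldots,f_c\in M$ lifting a basis of $\calF_y$, with $f_i=t^mg_i$ for $i\leq a$. Put $f_i'=t^{-3b}f_i$. From $M=(f_1,\ldots,f_c)+K$ and \eqref{eq_small} we get $I'=(f_1',\ldots,f_c')+(I')^2$. So the $f_i'$ generate $I'R$ by Nakayama's Lemma. This prime has height $c$, as one sees over $U$, and $R/I'R=\calO_{Y,y}$ is regular. By ($\ast$) the ring $R$ is regular.

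\smallskip
\framebox{Step 4:} We compute the boundary. Let $z_1,\ldots,z_s\in A$ lift equations of the components of $D_Y$ through $y$, where $z_1,\ldots,z_q$ belong to the components contained in $B$. Then $t\equiv uz^\alpha$ modulo $I$, for a unit $u$ and a monomial $z^\alpha$ involving exactly $z_1,\ldots,z_q$. By \eqref{eq_small} we have $t-uz^\alpha\in tI'$. So $t$ is a unit times $z^\alpha$ in $R$.

For $i\leq a$ we have $g_i=t^{3b-m}f_i'$.

For $i>a$, conditions (2) and (3) give $g_i\equiv u_iz^{\beta_i}w_i$ modulo $I$. Here $u_i$ is a unit, $z^{\beta_i}$ is a monomial in $z_1,\ldots,z_q$ with exponents at most $b$, and $w_i$ is either $1$ or one of $z_{q+1},\ldots,z_s$. No $z_j$ occurs as $w_i$ for two values of $i$, because $Y^\circ$ has normal crossings with $D$. Since $z^{\beta_i}$ divides $t^b$ in $R$, it follows from \eqref{eq_small} that
\begin{equation*}
g_i=z^{\beta_i}w_i'\qquad\text{with}\qquad w_i'\equiv u_iw_i \pmod{I'R}\ .
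\end{equation*}

By ($\ast$), the elements $f_1',\ldots,f_c'$, the elements $z_1,\ldots,z_q$, and the non-units among the $w_i'$ together form part of a regular system of parameters of $R$. Up to a unit, $t\prod g_i$ is a monomial in them, and $Y'$ is defined by the $f_i'$. This proves both assertions at $y'$. Over $U$ they hold by assumption.
\end{proof}

\subsection{The general case}

The next lemma improves a $d$-dimensional subscheme of a regular scheme away from finitely many points, using embedded resolution only in dimension $d-1$.

\begin{lemma}\label{lemma_confine}
Assume $\Emb(d-1)$. Let $(W,D)$ be an snc pair, $Y\subseteq W$ an integral closed subscheme with $\dim Y\leq d$, and $U\subseteq W$ an open subset meeting $Y$. For a composition $\rho\colon W'\rightarrow W$ of nc blow-ups with centers over $W-U$, let $Q(\rho)\subseteq Y$ be the image of the locus where the strict transform of $Y$ does not have normal crossings with the boundary. Then $\rho$ can be chosen so that every generic point $\eta$ of $Q(\rho)$ lies in $U$ or satisfies $\dim\calO_{Y,\eta}=d$.
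\end{lemma}

\begin{proof}
The set $Q(\rho)$ is closed and nowhere dense in $Y$, by Lemma \ref{lemma_nc} and properness. Choose $\rho$ so that $Q=Q(\rho)$ is minimal. Suppose that $Q$ has a generic point $\eta\notin U$ with $\dim\calO_{Y,\eta}\leq d-1$. We denote base change to $\Spec\calO_{W,\eta}$ by a subscript $\eta$, and the strict transform of $Y$ in $W'$ by $Y'$.

The integral scheme $Y'_\eta$ has dimension at most $d-1$. Since $\eta$ is a generic point of $Q$, it has normal crossings with the boundary away from the fiber over $\eta$. By $\Emb(d-1)$ there is a sequence of nc blow-ups of $W'_\eta$, with centers in the strict transforms of $Y'_\eta$ and over $\eta$, after which it has normal crossings everywhere.

We extend this sequence to $W'$. Let $C$ be its first center and $\overline C$ the closure of $C$ in $W'$. Then $\overline C\subsetneq Y'$, so $\dim\overline C\leq d-1$. The closed set $N\subsetneq\overline C$ where $\overline C$ does not have normal crossings with the boundary is disjoint from $C$. It therefore lies over $\overline{\{\eta\}}-\{\eta\}$. Apply $\Emb(d-1)$ to $\overline C$ with $V=W'-N$. The resulting blow-ups do not change $W'_\eta$. After them, blowing up the strict transform of $\overline C$ is an nc blow-up, and it induces the blow-up of $C$ on $W'_\eta$. Treat the remaining centers in the same way.

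We obtain a longer sequence $\rho'$. Its new centers lie over $\overline{\{\eta\}}\subseteq Q-U$, so $Q(\rho')\subseteq Q$. By construction $\eta\notin Q(\rho')$. This contradicts minimality.
\end{proof}

\begin{theorem}\label{thm_reduction}
Let $d\geq 1$, and assume $\Res(d)$ and $\Emb(d-1)$. Let $(X,D,U)$ be a triple of any dimension, and let $Y\subseteq X$ be a closed subset with $\dim Y\leq d$ in which $Y\cap U$ is dense. Then there is a $U$-admissible blow-up that is snc at every point of the strict transform of $Y$.
\end{theorem}

\begin{proof}
We use induction on $\dim Y$, the case $Y=\emptyset$ being trivial. We may assume that $Y$ is integral. Indeed, once the strict transform of one component lies in the snc locus, we can enlarge $U$ to this locus and pass to the next component.

\smallskip
\framebox{Step 1:} Let $Z\subseteq X$ be the closure of the set of points at which $Y\cap U$ does not have normal crossings with $D$. By Lemma \ref{lemma_nc} this set equals $Z\cap U$, and $\dim Z<\dim Y$. Apply the induction hypothesis to $Z$, and replace $X$ by the resulting blow-up and $Y$, $Z$ by their strict transforms. We keep $U$. Now $Z$ is closed in $X$ and contained in the snc locus $W$ of $(X,D)$.

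\smallskip
\framebox{Step 2:} Apply Lemma \ref{lemma_confine} to $Y\cap W$ and $U$. This gives $\rho\colon W'\rightarrow W$ and a closed subset $Q=Q(\rho)$ of $Y\cap W$. Since $\rho$ is an isomorphism over $U$, we have $Q\cap U=Z\cap U$. So every component of $Q$ with generic point in $U$ lies in $Z$. Every other generic point $\eta$ of $Q$ satisfies $\dim\calO_{Y,\eta}=d\geq\dim Y$, and is therefore a closed point of $X$. It follows that
\begin{equation*}
P=Z\cup Q
\end{equation*}
is contained in $W$ and \emph{closed in $X$}. It is nowhere dense in $Y$.

By (B1) and (B4), $\rho$ extends to a $U$-admissible blow-up $X'\rightarrow X$. Let $D'$ and $P'$ be the preimages of $D$ and $P$, and let $Y'$ be the strict transform of $Y$. The centers of $\rho$ lie over $W-U\subseteq D$, so $D'\cap W'$ is the boundary of the snc pair $W'$. Moreover $P'$ is closed in $X'$ and contained in $W'$, and $Y'$ has normal crossings with $D'$ on $W'-P'$.

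\smallskip
\framebox{Step 3:} Apply Proposition \ref{prop_dilatation} to the triple $(X'-P',\,D'-P',\,W'-P')$ and the subscheme $Y'-P'$. The center of the resulting blow-up is supported on a closed subset of $X'-W'$. It is thus closed in $X'$ and defines a $W'$-admissible blow-up $X''\rightarrow X'$. At the points of the strict transform of $Y$ that do not lie over $P'$, the new pair is snc by the proposition. At the points over $P'$ it is snc because $P'\subseteq W'$. By (B1) the composition $X''\rightarrow X$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_resolution}]
By Propositions \ref{prop_emb} and \ref{prop_res}, Theorem \ref{thm_reduction} applies with $d=3$. This settles the case $\dim Y\leq 3$.

In general, for a $U$-admissible blow-up $\pi\colon X'\rightarrow X$, let $U'$ be its snc locus and $Y'$ the strict transform of $Y$. Choose $\pi$ so that the closed set $Q=\pi(Y'-U')$ is minimal. Suppose that some $\eta\in Q$ satisfies $\dim\calO_{Y,\eta}\leq 3$. After base change to $\Spec\calO_{X,\eta}$, the scheme $Y'$ has dimension at most three. Apply Theorem \ref{thm_reduction} to it and to the base change of the triple $(X',\pi^{-1}(D),U')$. By (B4) the resulting blow-up extends to a $U'$-admissible blow-up of $X'$. This replaces $Q$ by a subset that does not contain $\eta$, contradicting minimality.
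\end{proof}

\section{Tropical compactification}

From now on we work over $k$.

\subsection{Flattening}

Let $X$ be a partial snc compactification of $X_0$. We call a closed subscheme of $X$ \emph{logarithmically flat} if, in each of its local rings, the equations of the boundary components through the point form a regular sequence. Equivalently, these equations define a morphism to affine space that is flat at the point.

\begin{proposition}\label{prop_flatten}
For every closed subscheme $Y\subseteq X_0$ there is a toroidal modification of $X$ that is a partial snc compactification of $X_0$, and in which the scheme-theoretic closure of $Y$ is logarithmically flat.
\end{proposition}

\begin{proof}
Let $D_1,\ldots,D_r$ be the boundary components and put $T=\G_m^r$. Cover $X$ by finitely many affine open subsets $V$ on which each $D_i$ has an equation $t_i$, possibly a unit. These equations define $t\colon V\rightarrow\A^r$. The snc condition implies that the map $T\times V\rightarrow\A^r$, $(u,v)\mapsto u\cdot t(v)$, is smooth.

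Let $\Delta$ be a smooth subdivision of $\R_{\geq0}^r$, with toric variety $Z_\Delta$. The schemes $V_\Delta=V\times_{\A^r}Z_\Delta$ glue to the toroidal modification of $X$ given by the induced subdivision of $\Sigma_X$. By base change the multiplication map $T\times V_\Delta\rightarrow Z_\Delta$ is smooth. So $V_\Delta$ is smooth, and the toric boundary pulls back to an snc divisor. Let $Y_\Delta$ be the closure of $Y\cap V$ in $V_\Delta$.

Choose a projective compactification $\overline V$ of $V$, and let $T$ act on $P=\PP^r\times\overline V$ through the first factor. Let $G\subseteq P\times T$ be the graph of
\begin{equation*}
T\times(Y\cap V)\longrightarrow T\ ,\qquad (u,v)\longmapsto u\cdot t(v)\ .
\end{equation*}
The closure of $G$ in $P\times T$ is $T$-invariant. It is thus the family of translates of its fiber over $1$, and it defines an orbit map from $T$ to the Hilbert scheme of $P$. In an equivariant projective embedding of the Hilbert scheme, this map is given by multiples of finitely many characters $\chi$. It extends to $Z_\Delta$ as soon as $\min_\chi\langle\chi,\cdot\rangle$ is linear on every cone of $\Delta$. Choose $\Delta$ so that this holds for all members of the cover.

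The pullback of the universal family is flat over $Z_\Delta$, so it is the closure of $G$ in $P\times Z_\Delta$. Intersect it with the open subset $T\times V\times Z_\Delta$ and apply the automorphism $(u,v,z)\mapsto(u,v,u^{-1}z)$. The result is $T\times Y_\Delta$. Hence the multiplication map $T\times Y_\Delta\rightarrow Z_\Delta$ is flat. At a point $(1,y)$, the equations of the toric boundary therefore pull back to a regular sequence. Up to characters of $T$, these pullbacks are the equations of the boundary of $V_\Delta$ at $y$. So the latter form a regular sequence in $\calO_{Y_\Delta,y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
By Nagata's theorem $X_0$ is open in a proper variety $X^\ast$. Apply Theorem \ref{thm_resolution} to the triple $(X^\ast,X^\ast-X_0,X_0)$ and the closure of $Y$. The snc locus $X$ of the resulting blow-up is a partial snc compactification of $X_0$ in which $\Ybar$ is proper. Toroidal modifications are proper, so by Proposition \ref{prop_flatten} we may assume that $\Ybar$ is also logarithmically flat.

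If $Y$ is a smooth variety, we use Propositions \ref{prop_res} and \ref{prop_dilatation} in place of these two steps. Then $\Ybar$ is proper, smooth, and transversal to the strata, and in particular logarithmically flat.

Let $y\in\Ybar$ lie in the stratum $E$, and let $t_1,\ldots,t_s$ be the boundary equations at $y$. Regular sequences in a local ring can be permuted. So for each $J\subseteq\{1,\ldots,s\}$ the product $\prod_{i\notin J}t_i$ is a non-zero-divisor in $\calO_{\Ybar,y}/(t_i)_{i\in J}$. Hence $\Ybar$ meets every stratum whose closure contains $E$. The union of the strata that meet $\Ybar$ is therefore open, and it contains $X_0$. We replace $X$ by this union. The dimension statement in (ii) holds because $\Ybar\cap E$ is locally cut out in $\Ybar$ by a regular sequence of length $\codim_XE$.
\end{proof}

\begin{remark}\label{remark_codim}
Let $Y$ have any dimension, and let $Y^\ast$ be its closure in a given compactification $X^\ast$ of $X_0$. The same proof gives a partial snc compactification $X\rightarrow X^\ast$ that satisfies (ii), and for which $\Ybar\rightarrow Y^\ast$ is proper over the complement of a closed subset of codimension at least four. With Theorem \ref{thm_reduction} in place of Theorem \ref{thm_resolution}, it also shows that $\Res(d)$ and $\Emb(d-1)$ imply Theorem \ref{thm_existence} for $\dim Y\leq d$.
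\end{remark}

\subsection{The tropical criterion}

Let $X$ be log-regular. We recall the description of the tropicalization map from \cite[Section 3]{Uli}. A point of $X^\beth\cap X_0^{an}$ with reduction $y$ gives a valuation on a quotient of $\calO_{X,y}$. Its image under $\trop_X$ is the induced homomorphism from $P=M_{X,y}/\calO_{X,y}^\ast$ to $\R_{\geq0}$. This image lies in the relative interior of the cone $\sigma=\Hom(P,\R_{\geq0})$ of the stratum $E$ through $y$, and $\dim\sigma=\codim_XE$. The set $\Trop_V(Y)$ is the image of the points of $Y^{an}\cap X^\beth$ with reduction in $V$. It is unchanged by toroidal modifications \cite[Section 3.5]{Uli}.

\begin{lemma}\label{lemma_cone}
Let $Y\subseteq X_0$ be closed of pure dimension $d$, and let $E$ be a stratum with cone $\sigma$. Suppose that $\Ybar\cap E$ is non-empty of dimension $e=d-\dim\sigma$. Then for every closed point $y\in\Ybar\cap E$ and every $w\in\mathring\sigma$ there is a point of $Y^{an}\cap X^\beth$ with reduction $y$ and tropicalization $w$.
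\end{lemma}

\begin{proof}
Choose a splitting $P\rightarrow M_{X,y}$. The images of the non-zero elements of $P$ define $E$ at $y$. Together with $e$ further elements they generate an ideal of finite colength in $\widehat\calO_{\Ybar,y}$. We obtain a finite local homomorphism
\begin{equation*}
k[[P\oplus\N^e]]\longrightarrow\widehat\calO_{\Ybar,y}\ .
\end{equation*}
Both rings have dimension $d$ and the source is a domain. So the homomorphism is injective, and some prime $\mathfrak q$ lies over $(0)$.

Consider the monomial valuation of the source with weights $w$ on $P$ and $1$ on the generators of $\N^e$. It extends to a real valuation of the fraction field of $\widehat\calO_{\Ybar,y}/\mathfrak q$. By finiteness the extension is non-negative on this ring and positive on its maximal ideal. It thus defines a point of $\Ybar^\beth$ with reduction $y$. Its values on $P$ are finite and given by $w$, so this point lies in $Y^{an}$ and has tropicalization $w$.
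\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
By \cite[Section 10]{Kat} there is a toroidal modification $\pi\colon\widetilde X\rightarrow X$ that is a partial snc compactification of $X_0$.

\smallskip
\framebox{Part (i):} Embed $\widetilde X$ in a proper variety $X^\ast$. After a blow-up we may assume that $X^\ast-\widetilde X$ is the support of a Cartier divisor. Apply Theorem \ref{thm_resolution} to the triple $(X^\ast,X^\ast-X_0,\widetilde X)$ and the closure of $Y$, and let $X'$ be the snc locus of the result. Then the closure $Y'$ of $Y$ in $X'$ is proper. The complement of $\widetilde X$ in $X'$ is a union of boundary components. So $\widetilde X$ is a union of strata, and the subdivision $\Sigma_{\widetilde X}$ of $\Sigma_X$ is a subcomplex of $\Sigma_{X'}$.

We conclude as in \cite{Uli}. Since $\pi$ is proper, $\Ybar$ is proper if and only if the closure of $Y$ in $\widetilde X$ is proper, that is, if and only if $Y'\subseteq\widetilde X$. By \cite[Lemma 4.1]{Uli}, $Y'$ meets a stratum of $X'$ exactly when $\Trop_{X'}(Y)$ meets the relative interior of its cone. Hence $Y'\subseteq\widetilde X$ is equivalent to $\Trop_{X'}(Y)\subseteq\Sigma_X$.

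\smallskip
\framebox{Part (ii):} By Proposition \ref{prop_flatten} we may assume that the closure $\widetilde Y$ of $Y$ in $\widetilde X$ is logarithmically flat. Let $\tau$ range over the cones of $\Sigma_{\widetilde X}$ with $\mathring\tau\subseteq\mathring\sigma$. The corresponding strata $\widetilde E_\tau$ cover $\pi^{-1}(E)$. Each of them is, locally over $E$, the product of $E$ with a torus, and so it is affine over $E$. The intersection $\widetilde Y_\tau=\widetilde Y\cap\widetilde E_\tau$ is empty or of pure dimension $d-\dim\tau$, and the sets $\pi(\widetilde Y_\tau)$ cover $\Ybar\cap E$. Lemma \ref{lemma_cone}, applied on $\widetilde X$, gives
\begin{equation}\label{eq_union}
\Trop_V(Y)\cap\mathring\sigma=\bigcup_{\pi(\widetilde Y_\tau)\cap V\neq\emptyset}\mathring\tau\ .
\end{equation}

Put $e=\dim(\Ybar\cap E)$. Let $V$ meet $\Ybar\cap E$, and let $\tau$ have maximal dimension among the cones in \eqref{eq_union}. The closure of $\widetilde E_\tau$ in $\pi^{-1}(E)$ adds only strata of larger cones. So $\widetilde Y_\tau\cap\pi^{-1}(V)$ is closed in $\pi^{-1}(E\cap V)$. It is then both proper and affine over $E\cap V$, hence finite. This gives $d-\dim\tau\leq e$, so the set \eqref{eq_union} has dimension at least $d-e$.

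Next let $\omega$ be the generic point of an $e$-dimensional component of $\Ybar\cap E$. Let $V$ be the complement of those closures $\overline{\pi(\widetilde Y_\tau)}$ that do not contain $\omega$. Then $\omega\in V$, and every cone in \eqref{eq_union} satisfies $d-\dim\tau=\dim\widetilde Y_\tau\geq e$. For this $V$ the set \eqref{eq_union} has dimension at most $d-e$. This proves the formula.

If $\mathring\sigma\subseteq\Trop_V(Y)$ for all $V$ meeting $\Ybar\cap E$, the formula gives $e=d-\dim\sigma$. The converse is Lemma \ref{lemma_cone}.
\end{proof}

\begin{example}\label{example_graph}
Let $X=\PP^1\times\PP^1\times\PP^1$, with coordinates $x,y,z$ and open stratum $X_0=\G_m^2\times\PP^1$. Let $Y\subseteq X_0$ be the surface $z=x/y$. The complex $\Sigma_X$ consists of the four quadrants of $\R^2$. Since $Y$ projects isomorphically onto $\G_m^2$, we have $\Trop_X(Y)=\Sigma_X$. So the hypothesis of \cite[Theorem 1.2 (ii)]{Uli} holds with $X'=X$. But $\Ybar$ contains the stratum $E=\{0\}\times\{0\}\times\PP^1$, whereas the expected dimension of $\Ybar\cap E$ is zero.

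Theorem \ref{thm_criterion} (ii) detects the excess. For $V=\{z\neq0,\infty\}$ the set $\Trop_V(Y)$ meets the open positive quadrant in the diagonal ray, in agreement with $\dim(\Ybar\cap E)=2-1$.

The argument in \cite{Uli} chooses a fan structure on a tropical variety that has $\sigma$ as one of its cones, and such a structure need not exist. The existence theorem \cite[Theorem 1.3]{Uli} remains true for non-empty equidimensional $Y$, by Hironaka's theorem and the proof of Theorem \ref{thm_existence}.
\end{example}

\end{document}
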